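\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}

\title{\bf An elementary proof of four limit cycles\\
in quadratic near-integrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
Yu and Han showed that a quadratic perturbation of a reversible quadratic
system with two centers can have $4$ limit cycles, distributed as $(3,1)$ or
$(1,3)$. Their proof uses computer algebra near the centers and numerical
integration away from them. We give a short proof that can be checked by hand.
Every sign needed is read from one elementary function. The proof covers all
four cases of their theorem and gives explicit regions of parameters.

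\medskip\noindent
{\it Keywords}: Hilbert's 16th problem, reversible quadratic system,
limit cycle, Hopf bifurcation, Melnikov function

\medskip\noindent
{\it MSC}: 34C07; 34C23

\section{Introduction}

The second part of Hilbert's 16th problem concerns the number and position of
the limit cycles of planar polynomial systems. In the quadratic case,
Bautin~\cite{Bautin} obtained $3$ small limit cycles at one singular point.
Chen and Wang~\cite{CW} and Shi~\cite{Shi} then constructed systems with $4$
limit cycles, three around one focus and one around another.

The weak form of the problem asks how many limit cycles are created by
perturbing an integrable system, and leads to counting zeros of Melnikov
functions. Generic quadratic Hamiltonian systems give at most
two~\cite{Gavrilov}. For reversible systems the relevant family is
\begin{equation}\label{sys}
\dot x=y(1+a_1x)+\eps\,a_{10}x,\qquad
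\dot y=-x+x^2+a_4y^2+\eps\,(b_{01}+b_{11}x)\,y .
\end{equation}
When $\eps=0$ and $a_1<-1$, it has centers at $(0,0)$ and $(1,0)$. On the ray
$a_4=\frac32a_1$, the studies~\cite{DLZ,ILY} found a maximum of $3$ limit
cycles.

Yu and Han~\cite[Theorem 4.1]{YH} showed that (\ref{sys}) has at least $4$
limit cycles for $(a_1,a_4)$ in some regions of the plane. Either three small
cycles at one center coexist with a large cycle around the other, or two small
cycles at one center coexist with a large cycle around each. They expand both
Melnikov functions to at least fourth order with Maple, and find the large
cycles by numerical integration at five values of $(a_1,a_4)$. One of these
examples was later simulated by Yu and Zeng~\cite{YZ}.

Several other works are close to this one; see the account in~\cite{MV}.
Shafer and Zegeling~\cite{SZ} found regions in which a single period annulus
gives three cycles, and Iliev~\cite{Iliev} conjectured the full region.
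Simultaneous bifurcation from both annuli was studied on the ray
$a_4=\frac14a_1$ by Coll, Li and Prohens~\cite{CLP}, and on the ray
$a_4=\frac34a_1$, which crosses our regions, by Liu~\cite{Liu}. Mar\'{\i}n and
Villadelprat~\cite{MV} studied the cycles born from the outer boundaries of the
two annuli.

In this paper we prove the theorem of Yu and Han for all parameters with
$a_1<-1$ and
\[
a_1<a_4\le\tfrac13(a_1-5)\qquad\text{or}\qquad a_1<a_4\le\tfrac13(6a_1+5).
\]
The idea is to encode the perturbation in a quadratic polynomial $q(x)$. Near a
center, the Melnikov function has the sign of $q$ at that center. Far from the
center, it has the sign of $q$ on the invariant line $1+a_1x=0$. Both facts
follow from one change of variable, and the large cycles come from comparing
these signs. The small cycles require only two differentiations of an
elementary function. Analyticity makes the fourth coefficient of the expansion
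unnecessary, and a reflection makes a second expansion unnecessary. No integral
is evaluated numerically and no Picard--Fuchs equation is used.

The family (\ref{sys}), its integrating factor, the lines
$a_4=\frac13(a_1-5)$ and $a_4=\frac13(6a_1+5)$, and the division into four cases
are taken from~\cite{YH}. Comparing the stability near a focus with that near
infinity, and then reversing the stability of the focus repeatedly, is the
scheme of~\cite{CW,Shi}. Gaiko~\cite{Gaiko} also creates large cycles by
breaking the invariant line of a system with two centers. The function
$\varphi$ in Lemma~\ref{abel} is a balance in the sense of Grau, Ma\~nosas and
Villadelprat~\cite{GMV}, a device already used by Li and Zhang~\cite{LZ}. Our
contribution is to combine these ideas into a short argument. The only result
from bifurcation theory that we use is the Poincar\'e--Pontryagin formula.

Section 2 sets up the Melnikov functions and finds their sign on large ovals.
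Section 3 treats the small limit cycles. Section 4 states and proves the main
theorem, and Section 5 concludes.

\section{The reversible system and its Melnikov functions}

Put $m=-a_1$, $n=-a_4$, $p=n/m$ and $u=1-mx$. We assume throughout that
\begin{equation}\label{range}
m>1,\qquad 0<n<m,
\end{equation}
so that $0<p<1$. Let $Z_\eps$ be the vector field (\ref{sys}), and let
$\gamma=|u|^{-2p-1}$. On the half-plane $u>0$ we have $\gamma Z_0=(H_y,-H_x)$,
where
\[
H=\tfrac12u^{-2p}y^2+V(x),\qquad V'(x)=x(1-x)\,u^{-2p-1},\qquad V(0)=0 .
\]
Here $x<1/m<1$, so $V'$ has the sign of $x$. Since $0<p<1$, the function $V$
tends to $+\infty$ both as $x\to1/m$ and as $x\to-\infty$. Hence for every $h>0$
the equation $V=h$ has exactly two roots $x_-(h)<0<x_+(h)$, and $H=h$ is an oval
$L_0(h)$ around $(0,0)$.

The half-plane $u<0$ needs no separate analysis. The reflection
$\tilde x=1-x$, $\tilde y=\sqrt{m-1}\,y$, $\tilde t=\sqrt{m-1}\,t$ turns $Z_0$
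into the same system with parameters
\begin{equation}\label{refl}
\tilde m=\frac{m}{m-1},\qquad \tilde n=\frac{n}{m-1},
\qquad\text{and}\qquad u=-(m-1)(1-\tilde m\tilde x).
\end{equation}
It is an involution, preserves $p$ and (\ref{range}), and exchanges the two
centers. Let $L_1(h)$ be the oval around $(1,0)$ that it sends to the oval
$L_0(h)$ of the new system.

On both half-planes $\gamma$ is an integrating factor of $Z_0$, and
$\gamma_x=(m+2n)\gamma/u$. Therefore
\begin{equation}\label{div}
\operatorname{div}(\gamma Z_\eps)=\eps\,\frac{\gamma}{u}\,q(x),\qquad
q(x)=(a_{10}+b_{01}+b_{11}x)\,u+(m+2n)\,a_{10}x .
\end{equation}
\emph{Every polynomial $q$ of degree at most two occurs.} Indeed, if $q_2$ is
its coefficient of $x^2$, take
\[
a_{10}=\frac{m\,q(1/m)}{m+2n},\qquad b_{01}=q(0)-a_{10},\qquad
b_{11}=-\frac{q_2}{m}.
\]
We therefore use $q$ as the perturbation parameter. Let $D_j(h)$ be the interior
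of $L_j(h)$, and define the Melnikov functions
\[
M_j(h)=M_j(h;m,n,q)=\iint_{D_j(h)}|u|^{-2p-2}\,q(x)\,dx\,dy,\qquad j=0,1 .
\]
For fixed $h$ they are continuous in $(m,n,q)$. By (\ref{refl}),
\begin{equation}\label{sym}
M_1(h;m,n,q)=(m-1)^{-2p-5/2}\,M_0(h;\tilde m,\tilde n,\tilde q),\qquad
\tilde q(\tilde x)=q(1-\tilde x).
\end{equation}
Note that $\tilde q(0)=q(1)$ and $\tilde q(1/\tilde m)=q(1/m)$.

We use the Poincar\'e--Pontryagin formula~\cite[Part II]{CL} in the following
form. Parametrize a transversal to the ovals $L_j(h)$ by $h$. For $h$ in a
compact interval and $\eps$ small, the displacement of the first return map is
analytic in $(h,\eps)$ and equals $c_j\eps M_j(h)+O(\eps^2)$, where $c_j\ne0$ is
a constant. In particular, $M_j$ is analytic on $(0,\infty)$. Since the zeros of
a nonzero analytic function are isolated, we also have:
\begin{itemize}
\item[(P)] If $M_j(h')M_j(h'')<0$, then for all sufficiently small $\eps\neq0$
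system (\ref{sys}) has a limit cycle $O(\eps)$-close to an oval $L_j(h)$ with
$h$ between $h'$ and $h''$. Disjoint open intervals give distinct limit cycles.
\end{itemize}

All the signs we need come from the next formula.

\begin{lemma}\label{abel}
Let
\[
f(x)=u^{p-1}\,\frac{q(x)}{x(1-x)},\qquad
\varphi(s)=f(x_+(s))-f(x_-(s)).
\]
Then $\varphi$ is integrable near $0$, and
\begin{equation}\label{formula}
M_0(h)=2\sqrt2\int_0^h\sqrt{h-s}\;\varphi(s)\,ds .
\end{equation}
\end{lemma}

\begin{proof}
The oval $L_0(h)$ is $y=\pm u^p\sqrt{2(h-V)}$, and $u^{-p-2}q=fV'$. Integrating
in $y$ gives
\[
M_0(h)=2\sqrt2\int_{x_-(h)}^{x_+(h)}\sqrt{h-V}\;f\,V'\,dx .
\]
Substitute $s=V(x)$ on each side of $x=0$. Integrability holds because $fV'$ is
continuous at $0$.
\end{proof}

\begin{lemma}\label{far}
If $q(1/m)>0$, then $M_0(h)$ and $M_1(h)$ are positive for all large $h$.
\end{lemma}

\begin{proof}
Recall that $p-1<0$. As $x\to1/m$ from the left, $u^{p-1}\to+\infty$ and
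$q/(x(1-x))$ has a positive limit, so $f\to+\infty$. As $x\to-\infty$,
$u^{p-1}\to0$ and $q/(x(1-x))$ is bounded, so $f\to0$. Hence $\varphi\ge1$ on
some interval $[s_0,\infty)$, and for $h>s_0$,
\[
\frac{M_0(h)}{2\sqrt2}\ \ge\ \frac23(h-s_0)^{3/2}
-\sqrt h\int_0^{s_0}|\varphi|\,ds .
\]
The right side tends to $+\infty$. The claim for $M_1$ follows from
(\ref{sym}).
\end{proof}

\section{Small limit cycles at a center}

From now on suppose that $1<n<m$, and put
\begin{equation}\label{qstar}
k_*=m-n+1,\qquad q_*(x)=x(1-k_*x),\qquad \kappa=m-3n+5 .
\end{equation}
The polynomial $q_*$ has opposite signs at the second center and on the
invariant line:
\begin{equation}\label{values}
q_*(1)=n-m<0,\qquad q_*(1/m)=\frac{n-1}{m^2}>0 .
\end{equation}

\begin{lemma}\label{near}
For all sufficiently small $h>0$, $M_0(h)$ has the sign of
\begin{itemize}
\item[\rm(a)] $q(0)$, if $q(0)\ne0$;
\item[\rm(b)] $k_*-k$, if $q=x(1-kx)$ with $k\ne k_*$;
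\item[\rm(c)] $\kappa$, if $q=q_*$ and $\kappa\ne0$.
\end{itemize}
Likewise, $M_1(h)$ has the sign of $q(1)$ for small $h>0$, if $q(1)\ne0$.
\end{lemma}

\begin{proof}
Part (a) and the claim for $M_1$ are immediate from the definition of $M_j$,
because $D_j(h)$ shrinks to $(j,0)$. For (b) and (c) it suffices, by
(\ref{formula}), to find the sign of $\varphi(s)$ for small $s$.

If $q=x(1-kx)$, then $f=u^{p-1}(1-kx)/(1-x)$ is analytic at $0$, and
\[
f'(x)=\frac{u^{p-2}}{(1-x)^2}\,\Big[(m-n)(1-kx)(1-x)-(k-1)(1-mx)\Big].
\]
Thus $f'(0)=k_*-k$. Since $x_-<0<x_+$, this proves (b).

If $k=k_*$, the bracket equals $(m-n)\,x\,(n-2+k_*x)$, so
\[
g(x):=\frac{f'(x)}{V'(x)}=(m-n)\,\frac{u^{3p-1}\,(n-2+k_*x)}{(1-x)^3}
\]
is analytic at $0$, and
\[
g'(0)=(m-n)\big[k_*+(n-2)(m-3n+3)\big]=(m-n)(n-1)\,\kappa .
\]
Now $\varphi(0^+)=0$. Also $x_\pm'=1/V'(x_\pm)$, so $\varphi'=g(x_+)-g(x_-)$,
which has the sign of $g'(0)$ for small $s$. This proves (c).
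\end{proof}

\begin{theorem}\label{hopf}
Let $\eta>0$.
\begin{itemize}
\item[\rm(i)] If $\kappa\ne0$, an arbitrarily small change of $q=q_*$ makes
$M_0$ change sign at least twice in $(0,\eta)$.
\item[\rm(ii)] If $\kappa=0$, an arbitrarily small change of $n$ and of $q=q_*$
makes $M_0$ change sign at least three times in $(0,\eta)$.
\end{itemize}
\end{theorem}

\begin{proof}
We choose points $h_i$ one after another. Each change of parameters is taken so
small that $M_0$ keeps its sign at the points already chosen.

(i) By Lemma~\ref{near}(c), there is $h_1\in(0,\eta)$ at which $M_0$ has the
sign of $\kappa$. Replace $k_*$ by a nearby $k$ with $(k_*-k)\kappa<0$. By (b),
$M_0$ has the sign of $-\kappa$ at some $h_2\in(0,h_1)$. Then add to $q$ a small
constant with the sign of $\kappa$. By (a), $M_0$ has the sign of $\kappa$ at
some $h_3\in(0,h_2)$.

(ii) By (\ref{values}) and Lemma~\ref{far}, the analytic function $M_0$ is not
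identically zero. So $M_0(h_0)\ne0$ for some $h_0\in(0,\eta)$. Change $n$
slightly, with $q_*$ still given by (\ref{qstar}), so that $\kappa=m-3n+5$ takes
the sign opposite to $M_0(h_0)$. Now carry out the construction in (i) inside
$(0,h_0)$. The signs of $M_0$ at $h_0>h_1>h_2>h_3$ alternate.
\end{proof}

\section{Large limit cycles and the main theorem}

We now combine the small cycles with those that bifurcate from ovals of fixed
size. Distances between closed curves are Hausdorff distances.

\begin{theorem}\label{main}
Let $a_1<-1$ and $a_4>a_1$. In each of the four cases below there are closed
orbits $\Gamma_0$ around $(0,0)$ and $\Gamma_1$ around $(1,0)$ of the
unperturbed system with the following property. For every $\delta>0$ one can
choose $a_{10},b_{01},b_{11}$, and in cases {\rm(A)} and {\rm(B)} change $a_4$
by less than $\delta$, so that for all sufficiently small $\eps\ne0$ system
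{\rm(\ref{sys})} has at least these $4$ limit cycles:
\begin{center}\upshape
\begin{tabular}{c|c|c|c}
 & condition & small cycles & large cycles\\ \hline
(A) & $3a_4=a_1-5$  & three at $(0,0)$ & one near $\Gamma_1$\\
(B) & $3a_4=6a_1+5$ & three at $(1,0)$ & one near $\Gamma_0$\\
(C) & $3a_4<a_1-5$  & two at $(0,0)$ & one near $\Gamma_0$, one near $\Gamma_1$\\
(D) & $3a_4<6a_1+5$ & two at $(1,0)$ & one near $\Gamma_0$, one near $\Gamma_1$
\end{tabular}
\end{center}
The small cycles surround the stated point and lie within $\delta$ of it, and
``near'' means within $\delta$. A neighborhood of the other center, independent
of $\delta$, contains no closed orbit. The distribution is $(3,1)$ in {\rm(A)}
and {\rm(C)}, and $(1,3)$ in {\rm(B)} and {\rm(D)}.
\end{theorem}

\begin{remark}
Cases (C) and (D) are nonempty open regions of the $a_1$-$a_4$ plane, with
$a_1<-\frac52$ and $-\frac53<a_1<-1$ respectively. Cases (A) and (B) lie on
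their boundaries. All five points computed in~\cite{YH} are included:
$(-\frac{30}7,-\frac{65}{21})$ in (A), $(-\frac{70}{51},-\frac{55}{51})$ in (B),
$(-4,-\frac{18}5)$ and $(-5,-4)$ in (C), and $(-\frac43,-\frac65)$ in (D). For
example, at $(-5,-4)$ we get $q_*=x(1-2x)$, which corresponds to
$a_{10}=-b_{01}=\frac3{65}$ and $b_{11}=\frac25$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
In all four cases $a_1<a_4<0$, so (\ref{range}) holds.

\smallskip
\emph{Cases {\rm(A)} and {\rm(C)}.} These are $\kappa=0$ and $\kappa<0$. From
$\kappa\le0$ and $n<m$ we get $n>\frac52$, so Section 3 applies. Take $q=q_*$.
By (\ref{values}) and Lemmas~\ref{far} and~\ref{near}, the signs are as follows.
\begin{center}
\begin{tabular}{l|c|c}
 & small $h$ & large $h$\\ \hline
$M_1$, in (A) and (C) & $-$ & $+$\\
$M_0$, in (C) & $-$ & $+$
\end{tabular}
\end{center}
Hence the analytic function $M_1$ changes sign at an isolated zero $h_1^*$, and
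we put $\Gamma_1=L_1(h_1^*)$. In case (C), $M_0$ likewise changes sign at some
$h_0^*$, and we put $\Gamma_0=L_0(h_0^*)$. In case (A), $\Gamma_0$ is not used.

Given $\delta$, enclose each of these zeros in an interval
$[h_j',h_j'']\subset(0,\infty)$ with $M_j(h_j')M_j(h_j'')<0$. Take it so short
that its ovals lie within $\delta/2$ of $\Gamma_j$. Choose $\eta>0$ so that
$L_0(h)$ lies within $\delta/2$ of the origin for $h\le\eta$, and in case (C)
also $\eta<h_0'$. All these conditions survive a small change of $n$ and $q$.

By Theorem~\ref{hopf}, such a change gives $M_0$ three sign changes in
$(0,\eta)$ in case (A). In case (C) it gives two, with $n$ unchanged. We now
have four sign changes, three of $M_0$ and one of $M_1$. By (P) they yield the
four limit cycles.

Finally, $q_*(1)\ne0$, so the divergence (\ref{div}) has no zero in a fixed disc
around $(1,0)$ when $q$ is close to $q_*$. By the Bendixson--Dulac criterion,
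this disc contains no closed orbit.

\smallskip
\emph{Cases {\rm(B)} and {\rm(D)}.} By (\ref{refl}),
\[
\tilde m-3\tilde n+5=\frac{6m-3n-5}{m-1}=\frac{3a_4-6a_1-5}{m-1}.
\]
So the reflected system is in case (A) or (C), respectively. Choose $\tilde q$
for it as above, changing $\tilde n$ slightly in case (A), and set
$q(x)=\tilde q(1-x)$ and $n=(m-1)\tilde n$. Since the reflection is an
involution, (\ref{sym}) gives the same sign changes with $M_0$ and $M_1$
interchanged. We conclude by (P) and (\ref{div}) as before.
\end{proof}

\section{Conclusion}

We have proved by elementary calculus that system (\ref{sys}) can have $4$ limit
cycles, with distribution $(3,1)$ or $(1,3)$, in each of the four ways found by
Yu and Han and throughout two explicit parameter regions. The large cycle around
the second center has a simple cause. The polynomial $q_*$ that makes the first
center degenerate takes opposite signs at the second center and on the invariant
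line. The argument gives lower bounds only, and we do not claim that these
regions are maximal.

\end{document}
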